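\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand\Biro{{\rm Bir}^{\circ}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[On the variety of plane Cremona transformations]{On the local structure of the variety of plane Cremona transformations}
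\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The group $\Cr(2)$ of birational self-maps of the projective plane is usually studied through its generators, relations and subgroups. Much less is known about the way its elements vary in families. Blanc and Furter, \cite{BF}, proved that $\Cr(2)$ is not an ind-variety, although the transformations of a given degree $d$ form a quasi-projective variety $\Biro_d$. For polynomial automorphisms of $\C^2$ there is a finer decomposition by multidegree, and Furter, \cite{Fu}, showed that its pieces are smooth and locally closed.

Cerveau and D\'eserti, \cite{CD}, described $\Biro_d$ for $d\leqslant3$. Bisi, Calabri and Mella, \cite{BCM}, then proved that $\Biro_d$ has one irreducible component $\Biro_\nu$ for each \emph{homaloidal type} $\nu=(d;m_1,\ldots,m_r)$, that is, for each list of multiplicities of base points which actually occurs, and that every component is rational. The growth of the number of components is studied in \cite{CCMMM}, and degenerations in which the degree drops are studied by Blanc and Calabri, \cite{BC}.

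These works leave open how the components fit together. Two components meet when base points collide and the degree is preserved. This problem is singled out in \cite{BCM}, where it is treated by examples for $d\leqslant6$.

In this paper we determine the local structure of $\Biro_d$ at every point, for every $d$, in terms of surface singularities. The ground field $k$ is algebraically closed, of any characteristic, and we refer to \S\ref{S:defs} for the terminology.

\begin{theorem}\label{thmLocal}
Let $\gamma\in\Biro_d$, let $X$ be the normalization of the graph of $\gamma$, and let $x_1,\ldots,x_s$ be the singular points of $X$. The germ of $\Biro_d$ at $\gamma$ is the product of a smooth germ with
\[
\Def(X,x_1)_{\rm red}\times\cdots\times\Def(X,x_s)_{\rm red},
\]
where $\Def(X,x_j)$ is the base of the miniversal deformation of the rational singularity $(X,x_j)$.

If $k=\C$, the transformations of type $\nu$ form a smooth open subset of $\Biro_\nu$.
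\end{theorem}

The last assertion is the analogue of Furter's theorem. The singularities of $X$ are \emph{sandwiched}, \cite{Sp}, so over $\C$ their deformations, and hence all degenerations inside $\Biro_d$, are described by the theory of de Jong and van Straten, \cite{JS}.

Since the components of $\Biro_d$ are rational and are listed by an elementary algorithm, one might expect their intersections to be simple too. In fact they satisfy Murphy's law in the sense of Vakil, \cite{Va}.

\begin{theorem}\label{thmMurphy}
Let $V$ be an affine scheme of finite type over $\Z$. There are two homaloidal types $\nu,\nu'$ of the same degree such that, for every $k$, the scheme-theoretic intersection $I=\Biro_\nu\cap\Biro_{\nu'}$ has the following properties.
\begin{itemize}
\item[$(i)$] For each $v\in V(k)$ there is $\gamma\in I$ such that $\Biro_\nu$ and $\Biro_{\nu'}$ are smooth at $\gamma$, and $(I,\gamma)$ has the same singularity type as $(V_k,v)$.
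\item[$(ii)$] Each irreducible component of $V_k$ is stably birational to an irreducible component of $I$.
\end{itemize}
\end{theorem}

Say that $\nu$ \emph{degenerates to} $\mu$ if $\Biro_\nu$ contains a transformation of type $\mu$. To decide whether this happens is as hard as to solve arbitrary polynomial equations.

\begin{theorem}\label{thmDeg}
Let $V$ be an affine scheme of finite type over $\Z$. There are two homaloidal types $\nu,\mu$ of the same degree such that, for every $k$, the type $\nu$ degenerates to $\mu$ over $k$ if and only if $V(k)\neq\emptyset$.
\end{theorem}

For instance, given a finite set of primes, there is a degeneration which exists exactly in those characteristics, and another which exists exactly in the remaining ones. The types are given by closed formulas, see Definition \ref{def:type}.

As by-products we answer a question of \cite{BC}, in Remark \ref{rem:BC}, and we correct a claim of \cite{BCM} on sextic transformations, in Example \ref{ex:sextic}. We do not address the connectedness of $\Biro_d$.

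Theorems \ref{thmMurphy} and \ref{thmDeg} use Mn\"ev's universality theorem, \cite{Mn}, in Lafforgue's form, \cite{La}. The idea that line arrangements govern the smoothings of certain sandwiched singularities is due to de Jong and van Straten, \cite{JS}, and Proposition \ref{prop:chart} is modelled on their picture deformations. We prove it directly, in any characteristic. For recent work on smoothing components see \cite{PS} and \cite{SC}; normalized graphs of rational maps are studied for other purposes in \cite{Bi}.

\section{Notation, definitions and known facts}\label{S:defs}

Fix $d\geqslant2$ and set $N=\binom{d+2}2$. The triples of forms of degree $d$, without common factor, which define a birational map form a locally closed subset $\Biro_d\subset\PP^{3N-1}$, cf.\ \cite[\S2]{BF}. It is given the reduced structure, and so are all irreducible components.

A \emph{germ} is the spectrum of a complete noetherian local $k$-algebra with residue field $k$. Two germs have the same \emph{singularity type} if they become isomorphic after multiplication by smooth germs. An \emph{arc} is a morphism from $\Spec k[[\tau]]$, and we freely replace $k((\tau))$ by a finite extension. A function on a reduced germ is zero if it vanishes on all arcs through the closed point which are not contained in a given nowhere dense closed subset.

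\begin{definition}
Let $\gamma\in\Biro_d$ and let $Y\to\PP^2$ be the blowing up of its base points, including the infinitely near ones. Let $e_u$ be the total exceptional divisor of the base point $u$, and let $H,H'$ be the pull-backs of a line from the source and from the target. Then $H'=dH-\sum m_ue_u$, and $(d;(m_u))$, up to order, is the \emph{homaloidal type} of $\gamma$. One has $\sum m_u=3(d-1)$ and $\sum m_u^2=d^2-1$. In general we call a class \emph{homaloidal} if it is the pull-back of a line by a birational morphism to $\PP^2$.

Write $v\to u$ if $v$ is proximate to $u$. Every infinitely near point is proximate to its immediate predecessor, and if $v\to u$ then all points between $u$ and $v$ are proximate to $u$, cf.\ \cite[Chapter 3]{CA}. The irreducible exceptional curve of $u$ is $E_u=e_u-\sum_{v\to u}e_v$, so $m_u\geqslant\sum_{v\to u}m_v$. We call $u$ \emph{tight} if equality holds.
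\end{definition}

\begin{definition}
The \emph{normalized graph} $X$ of $\gamma$ is the normalization of its graph in $\PP^2\times\PP^2$. We denote the projections by $p,p'\colon X\to\PP^2$.
\end{definition}

The class $H+H'$ is ample on $X$. The morphism $Y\to X$ is the minimal resolution, and it contracts exactly the curves $E_u$ with $u$ tight. The singularities of $X$ are rational, and $R\pi_*\cO_X=\cO_S$ for every birational morphism $\pi$ from $X$ to a smooth surface $S$. A class on $Y$ comes from a line bundle on $X$ if and only if it is orthogonal to the contracted curves; we then call it \emph{Cartier}. For these facts see \cite{L1}. Since the fibres of $\pi$ have dimension at most one, $R^1\pi_*$ vanishes on $\pi$-generated sheaves.

\begin{remark}\label{rem:comp}
The iterated blowing ups of $\PP^2$ at $r$ ordered points form a smooth family over an irreducible base. A homaloidal class has no base points and no higher cohomology, so it stays homaloidal on an open subset of the base. Hence the maps of type $\nu$ form an irreducible constructible set, whose general element has only proper base points. Its closure in $\Biro_d$ is $\Biro_\nu$. We call an arc in $\Biro_d$ \emph{general} if the map at its generic point has only proper base points.
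\end{remark}

\begin{remark}\label{rem:lift}
Let $\cX$ be a flat projective deformation of $X$ over a complete local ring. As $H^1(\cO_X)=H^2(\cO_X)=0$, Cartier classes lift uniquely to $\cX$. Suppose that a fibre of $\cX$ is again a normalized graph. Then lifting to this fibre preserves intersection numbers and Euler characteristics, hence also the degree against the canonical class $K$ of the resolution.

We use this together with the following observation. If $c=\sum n_qe_q$ satisfies $c^2=K\cdot c=-s$, then $\sum n_q(n_q-1)=0$, so $c$ is a sum of $s$ distinct classes $e_q$.
\end{remark}

A \emph{matroid} will be a simple matroid of rank three: a finite set with at least two distinguished subsets, the lines, each having at least two elements, such that any two elements lie on exactly one line. Its realization scheme $R(M)\subset(\PP^2_\Z)^M$ is defined by the vanishing of the determinants of the collinear triples and the non-vanishing of the others.

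\begin{theorem}[{\cite[Th\'eor\`eme I.14]{La}, see also \cite[Theorem 5.3]{Ca}}]\label{thmMnev}
For every affine scheme $V$ of finite type over $\Z$ there is a matroid $M$ such that $\PGL(3)$ acts freely on $R(M)$, and the quotient is an open subscheme of some $V\times\mathbb A^m$ which surjects onto $V$. \qed
\end{theorem}

Thus $R(M)_k$ and $V_k$ have the same singularity types. Their components are stably birational, because the Severi--Brauer surface attached to the $\PGL(3)$-torsor has marked points. These properties persist if we add to $M$ a general point of the plane, or a general point of one of its lines. So we may assume that $M$ has a collinear triple, and that it has four elements which belong to no collinear triple.

\section{Deformations of the normalized graph}\label{S:local}

Fix $\gamma\in\Biro_d$, with normalized graph $X$. The first step is that normalized graphs vary continuously as long as the degree is constant.

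\begin{lemma}\label{lem:normal}
Consider an arc in $\Biro_d$ centered at $\gamma$. After a finite base change, the normalization $\cX$ of the closure of its graph is flat over $k[[\tau]]$, its geometric generic fibre is the normalized graph of the generic map, and its closed fibre is $X$.
\end{lemma}

\begin{proof}
Flatness is clear, and a finite base change makes the generic fibre geometrically normal. By Riemann--Roch on the resolution, the normalized graph of \emph{any} map of degree $d$ has Hilbert polynomial
\[
\chi\bigl(m(H+H')\bigr)=(d+1)m^2+3m+1.
\]
So this is the Hilbert polynomial both of $X$ and of the closed fibre $X_0$.

Being a Cartier divisor in a normal scheme, $X_0$ has pure dimension two and no embedded points. It contains $\PP^2\setminus\Bs(\gamma)$ as an open subscheme, whose closure already has degree $2d+2$. Therefore $X_0$ is integral. It is finite and birational over the graph of $\gamma$, so $X$ is its normalization. The sheaf $\cO_X/\cO_{X_0}$ has Hilbert polynomial zero, hence $X_0=X$.
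\end{proof}

Let $\mathcal D$ be the functor of infinitesimal deformations of $(X,p,p')$, the two planes being fixed.

\begin{lemma}\label{lem:hull}
The functor $\mathcal D$ is pro-represented by a ring $R$, and $\Spec R_{\rm red}$ is the germ of $\Biro_d$ at $\gamma$.
\end{lemma}

\begin{proof}
Let $(\cX,p,p')$ be a projective deformation over a complete local ring $A$, for instance an artinian one. Since $R^1p_*\cO_X(H')=0$, the sheaf $p_*\cO_\cX(H')$ is $A$-flat. So it has a finite locally free resolution on $\PP^2_A$, and its determinant is $\cO(d)$. Outside a subset which is finite over $A$, the morphism $p$ is an isomorphism and this sheaf coincides with its determinant. Hence the three sections defining $p'$ extend to forms of degree $d$ over $A$. This gives a natural transformation from $\mathcal D$ to the germ of $\PP^{3N-1}$ at $\gamma$.

We claim that it is injective. Set
\[
U=X\setminus p^{-1}(\Bs(\gamma)),\qquad U'=X\setminus p'^{-1}(\Bs(\gamma^{-1})).
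\]
Over an artinian ring, $p$ trivializes the deformation of $U$ and $p'$ trivializes that of $U'$. The triple of forms prescribes the gluing, so it determines the deformation of $U\cup U'$. The complement of $U\cup U'$ is finite and $X$ has depth two there. Thus $\cO_\cX$ is the direct image of its restriction to $U\cup U'$. Finally $p$ and $p'$ are determined by their restrictions to $U$, and the claim follows.

By Schlessinger's criterion $\mathcal D$ has a hull $R$. By the claim, $R$ is a quotient of $\widehat\cO_{\PP^{3N-1},\gamma}$ and pro-represents $\mathcal D$.

It remains to compare arcs. The formal family over $R$ carries the ample class $H+H'$, so it is algebraizable. Along an arc of $\Spec R$ its total space is integral and $p,p'$ are birational. The associated triple has no common factor, since this is true at the closed point. So the arc lies in $\Biro_d$. Conversely, every arc of $\Biro_d$ centered at $\gamma$ lies in $\Spec R$, by Lemma \ref{lem:normal}.
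\end{proof}

\begin{lemma}\label{lem:smooth}
The natural map $\mathcal D\to\prod_j\Def(X,x_j)$ is smooth.
\end{lemma}

\begin{proof}
The obstruction to extending $p$ along a deformation of $X$ lies in
\[
H^1(X,p^*T_{\PP^2})=H^1(\PP^2,T_{\PP^2})=0,
\]
and likewise for $p'$. So $\mathcal D\to\Def(X)$ is smooth. The map $\Def(X)\to\prod_j\Def(X,x_j)$ is smooth as soon as $H^2(X,T_X)=0$, since this group contains the obstruction to gluing local deformations, cf.\ \cite[Proposition 6.4]{W2}. By Serre duality it is dual to $\Hom(T_X,\omega_X)$. As $\omega_X$ is torsion free, restriction to $U\cong\PP^2\setminus\Bs(\gamma)$ embeds the latter in $H^0(\PP^2,\Omega^1(-3))=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmLocal}.}]
The first assertion follows from Lemmata \ref{lem:hull} and \ref{lem:smooth}.

Let $k=\C$ and let $\gamma$ have type $\nu$. In $\Def(X,x_j)$, the deformations which admit a simultaneous resolution after a finite base change form a smooth irreducible component, the Artin component, see \cite{Ar}, \cite{L2}, \cite{W1}. The product of these components gives a smooth branch $B$ of $\Biro_d$ at $\gamma$.

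Consider a germ of curve through $\gamma$ and its family of normalized graphs. By \cite[Theorem 2.10]{KS}, the family has a simultaneous resolution after base change if and only if $K^2$ of the minimal resolution is constant. If the type is constant, so is the number $r$ of base points, and $K^2=9-r$; hence the curve lies in $B$. Conversely, in a simultaneous resolution all the classes $e_u$ lift, so the type is constant. Therefore $B$ is the germ of $\Biro_\nu$, and all maps of $\Biro_\nu$ near $\gamma$ have type $\nu$.
\end{proof}

\begin{remark}\label{rem:unique}
If $\gamma$ has only proper base points, then $X=Y$ is smooth and all the $e_u$ lift. So $\Biro_d$ is smooth at $\gamma$ and the type is constant nearby. In particular, in any characteristic, the $\Biro_\nu$ are the distinct irreducible components of $\Biro_d$, and a general arc lies in $\Biro_\nu$ exactly when its generic map has type $\nu$.
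\end{remark}

\begin{example}
Let $\gamma$ be a quartic map over $\C$ with a triple base point, three simple points in its first neighbourhood and three further proper points. Then $X$ is obtained by contracting a $(-4)$-curve, so its singularity is the cone over the rational normal quartic. By Pinkham, \cite{Pi}, the deformation space has two smooth components, of dimensions $3$ and $1$, meeting in a point. This accounts for the dimensions $22$, $20$ and $19$ found in \cite{BCM} for the two components of $\Biro_4$ and for their intersection.
\end{example}

\begin{example}\label{ex:sextic}
Over $\C$, the type $(6;3^3,2,1^4)$ degenerates to the de Jonqui\`eres type $(6;5,1^{10})$, although a remark in \cite[\S2]{BCM} claims that these two components are disjoint.

Take a nodal cubic and a smooth conic meeting it only at a point of order six in its group of smooth points. Apply a quadratic transformation centered at three general points of the conic. We get a sextic $\Gamma$ with three triple points and a node, and a line meeting $\Gamma$ at a single smooth point. We may assume that these are $z=0$ and $[0:1:0]$. The singular points of $\Gamma$ and four general points on it define a homaloidal net of type $(6;3^3,2,1^4)$.

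On $\Gamma$ the affine coordinates $x,y$ have poles of orders $5,6$, which we take as weights. The equation of $\Gamma$ has leading form $x^6+cy^5$, with $c\neq0$. The net cuts one moving point on $\Gamma$, so it has members with poles of orders $36$ and $35$. Their leading forms are $y^6$ and $xy^5$. Hence, under the weighted homotheties, the net tends to that of the de Jonqui\`eres map $[y^6:xy^5:x^6+cy^5z]$, which has degree six.
\end{example}

\section{Degenerations of homaloidal types}\label{S:deg}

Fix integers $n\geqslant3$ and $l\geqslant n+2$, and set
\[
w_i=l^{2i-1}\quad(1\leqslant i\leqslant n),\qquad d=1+l\sum_iw_i=1+l^2+l^4+\cdots+l^{2n}.
\]

\begin{definition}\label{def:type}
A \emph{pattern} $\cA$ is a finite set $Q$ covered by subsets $L_1,\ldots,L_n$, each with $l$ elements, any two of which have exactly one common element. Patterns are considered up to relabelling of $Q$. An element is \emph{multiple} if it lies in at least two of the $L_i$. The \emph{pencil} is the pattern in which all the $L_i$ have a common element.

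We denote by $\nu(\cA)$ the list with degree $d$ and the following multiplicities:
\begin{itemize}
\item $\sum_{i:\,q\in L_i}w_i$, for each $q\in Q$;
\item for each $i$, one multiplicity $(l-1)w_i$ and $l+1$ multiplicities $w_i$.
\end{itemize}
The points carrying the latter are called \emph{auxiliary}, and are denoted by $o_i$ and $b_{i0},\ldots,b_{il}$. We write $\mu$ for the list attached to the pencil.
\end{definition}

Each multiplicity can be written uniquely as $\sum\delta_iw_i$ with $0\leqslant\delta_i<l^2$. We call the $\delta_i$ its \emph{digits}. They show that $\nu(\cA)$ determines $\cA$.

\begin{definition}
A \emph{star} is an $n$-tuple $Z=(Z_i)$ of curvilinear subschemes of $\PP^2$ of length $l$, supported at the same point, with distinct tangent directions. The proper and infinitely near points of the $Z_i$ form a pencil.
\end{definition}

\begin{lemma}\label{lem:exist}
Take either distinct points of $\PP^2$ indexed by a pattern $\cA$, or the points of a star, in which case $\cA$ is the pencil. Together with general auxiliary points, they are the base points of a Cremona transformation of type $\nu(\cA)$.
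\end{lemma}

\begin{proof}
Let $Y_0$ be the blowing up of the given points. Let $D\subset Y_0$ be the union of the exceptional curves which are not $(-1)$-curves; it is empty in the first case. After blowing up the auxiliary points, set
\[
c_i=\sum_{q\in L_i}e_q,\qquad \alpha_i=lH-(l-1)e_{o_i}-c_i-\sum_{j=0}^le_{b_{ij}}.
\]
These classes are orthogonal to the components of $D$. Moreover $\alpha_i^2=-2$, $H\cdot\alpha_i=l$, and $\alpha_i\cdot\alpha_j=l^2-1$ for $i\neq j$. Let $\rho_i$ be the reflection in $\alpha_i$. Since $w_j=l+(l^2-1)\sum_{i<j}w_i$, we have
\[
\rho_j\cdots\rho_1(H)=H+\sum_{i\leqslant j}w_i\alpha_i .
\]
For $j=n$ this class has the required degree and multiplicities. We prove that it is homaloidal by induction on $j$, for all $Y_0$ at once.

It is enough to show that the blowing up of $Y_0$ at general points $o_j,b_{j0},\ldots,b_{jl}$ dominates a second surface $Y_0'$, of the same kind as $Y_0$, whose classes $H,e_q$ pull back to $\rho_j(H),\rho_j(e_q)$. Indeed $\rho_j$ fixes the auxiliary classes of smaller index, so the inductive hypothesis for $Y'_0$ gives the assertion.

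Choose affine coordinates such that the lines through $o_j$ are vertical. The points of $L_j$ form a scheme with ideal $(g(x),y-P(x))$, where $\deg P<\deg g=l$. For general $\lambda\in k$, the curve $y=P(x)+\lambda g(x)$ has a smooth rational strict transform, of class $lH-(l-1)e_{o_j}-c_j$ and self-intersection $l-1$. It moves in a base point free system of dimension $l$. So the member through $b_{j1},\ldots,b_{jl}$ becomes a $(-1)$-curve $C$ on the blowing up $Y_1$ of $Y_0$ at these points and at $o_j$. The curve $C$ is disjoint from $D$.

Contract $C$ to a point $a$ of a smooth surface $S$. The surfaces ${\rm Bl}_bS$, with $b\in S\setminus D$, form an irreducible family which contains $Y_1={\rm Bl}_aS$ and in which $D$ persists. For general $b$ the class $H$ stays homaloidal, and the $(-1)$-curves which it contracts deform to $(-1)$-curves. Hence ${\rm Bl}_bS$ is a blowing up of a surface $Y_0'$ of the same kind as $Y_0$. Take $b_{j0}=b$. On ${\rm Bl}_{a,b}S$, the classes coming from $Y'_0$ are obtained from those of $Y_0$ by exchanging $C$ and $e_b$. This exchange is $\rho_j$, because $\alpha_j=C-e_b$.
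\end{proof}

Thus every pattern, realizable by lines or not, gives a homaloidal type. A map obtained from a star will be called a \emph{star map}. It has type $\mu$, its normalized graph is obtained by contracting $D$, and the $c_i$ and the auxiliary classes are Cartier.

\begin{lemma}\label{lem:curv}
Let $X$ be a normalized graph and $\pi\colon X\to S$ a birational morphism to a smooth surface. Suppose that $\pi$ extends to $\cX\to S\times\Spec A$, where $\cX$ is a projective deformation over a complete local ring $A$. Let $Z\subset S$ be a curvilinear scheme all of whose points are blown up in $Y$, and assume that the sum $c$ of their classes is Cartier. Then $c$ lifts to a relative effective divisor on $\cX$, and $\pi_*\cO_\cX(-c)$ is the ideal of a flat deformation of $Z$. Its formation commutes with base change.
\end{lemma}

\begin{proof}
From $c^2=K\cdot c$ we get $\chi(\cO_X(c))=1$. Since $h^0=1$ and $h^2=0$, we have $h^1=0$, so the divisor lifts. The ideal $\I_Z$ is integrally closed and $\I_Z\cO_Y=\cO_Y(-c)$. Hence $\cO_X(-c)$ is $\pi$-generated, with direct image $\I_Z$ and no higher direct image. It follows that $\pi_*\cO_\cX(-c)\to\pi_*\cO_\cX=\cO_{S\times\Spec A}$ is a map of flat sheaves which commutes with base change. It is injective on the closed fibre, so its cokernel is flat.
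\end{proof}

For a pattern $\cA$, let $\cH_\cA\subset\Hilb^l(\PP^2)^n$ be the closure of the set of tuples $(\iota(L_1),\ldots,\iota(L_n))$, where $\iota\colon Q\to\PP^2$ is injective. Set
\[
\cG=\Bigl(\bigcup_\cA\cH_\cA\Bigr)\times(\PP^2)^{n(l+2)},
\]
with the reduced structure.

\begin{proposition}\label{prop:chart}
Let $\gamma$ be a star map, and let $\zeta\in\cG$ be given by its star and its auxiliary points. There is a morphism $\Phi$ from a neighbourhood of $(\zeta,1)$ in $\cG\times\PGL(3)$ to $\Biro_d$ which induces an isomorphism onto the germ at $\gamma$. For every pattern $\cA$, the germ of $\Biro_{\nu(\cA)}$ corresponds to that of $\cH_\cA\times(\PP^2)^{n(l+2)}\times\PGL(3)$. In particular, one is empty if and only if the other is.
\end{proposition}

\begin{proof}
To a point of $\cG$ we attach the ideal
\[
J=\prod_i\Bigl(\I_{Z_i}\,\I_{o_i}^{\,l-1}\prod_j\I_{b_{ij}}\Bigr)^{w_i}.
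\]
At a general point of any component, $J$ defines fat points of total length $\sum m(m+1)/2=N-3$. At $\zeta$ it is a product of integrally closed ideals, hence integrally closed by Zariski's theorem, \cite[Theorem 7.1]{L1}. So there $J(d)=p_*\cO_X(H')$, which has $h^0=3$ and $h^1=0$, and the length is again $N-3$.

By semicontinuity the length is constant near $\zeta$. As $\cG$ is reduced, the family is flat there, and the spaces $H^0(J(d))$ form a vector bundle of rank three. A local frame extending $\gamma$ defines $\Phi$, with values in $\PP^{3N-1}$. By Lemma \ref{lem:exist}, a general point over $\cH_\cA$ goes to a map of type $\nu(\cA)$. Since $\Biro_d$ is locally closed, it contains the image of a neighbourhood of $(\zeta,1)$.

For the inverse, apply Lemma \ref{lem:curv} to the $Z_i$ and to the auxiliary points, over the ring $R$ of Lemma \ref{lem:hull}. This gives a morphism $\Psi$ from the germ of $\Biro_d$ to $\Hilb^l(\PP^2)^n\times(\PP^2)^{n(l+2)}$. Consider a general arc centered at $\gamma$. By Remark \ref{rem:lift}, $c_i$ lifts to the sum of the classes of a set $L_i$ of $l$ base points, and each auxiliary class lifts to the class of a further base point. As $c_i\cdot c_j=-1$, the $L_i$ form a pattern $\cA$. The relation $H'=H+\sum w_i\alpha_i$ lifts as well. It shows that there are no other base points, that the generic type is $\nu(\cA)$, and that the generic net is $H^0(J(d))$. Hence $\Psi$ takes values in $\cG$, and it lifts uniquely to a morphism $\widetilde\Psi$ to $\cG\times\PGL(3)$ with $\Phi\circ\widetilde\Psi={\rm id}$.

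Finally, a sufficiently general arc of $\cG\times\PGL(3)$ centered at $(\zeta,1)$ is recovered from its image by the following rule. The auxiliary points are the base points which do not tend to the centre of the star, and they are labelled by their limits. The scheme $Z_i$ consists of those remaining base points whose $i$-th digit is $1$. The morphism $\Psi$ obeys the same rule, so $\widetilde\Psi\circ\Phi={\rm id}$. The assertion on components follows from Remark \ref{rem:unique}, since $\nu(\cA)$ determines $\cA$.
\end{proof}

To study $\cH_\cA$ we use the chart of $\Hilb^l(\PP^2)^n$ in which $\I_{Z_i}=(g_i(x),y-P_i(x))$, where $g_i$ is monic of degree $l$ and $\deg P_i<l$.

\begin{definition}
A \emph{figure} $F$ consists of a finite set of vertices and of $n$ subsets, possibly empty, called lines. Two lines have at most one common vertex, and each vertex lies on at least two lines. The pattern $\cA(F)$ is obtained by adding a common point to each pair of disjoint lines, and then points lying on one line only.

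A \emph{drawing} of $F$ assigns to the vertices points of $\mathbb A^2$ with distinct abscissas, and to the lines non-vertical straight lines with distinct slopes $s_i$, each passing through its vertices.
\end{definition}

A drawing may have accidental triple points. They disappear when the lines are bent.

\begin{lemma}\label{lem:bend}
Assign to the vertices of $F$ points with distinct abscissas, and to each line a polynomial $P_i$ of degree $<l$ whose graph passes through its vertices. For each pair of disjoint lines, suppose given a transversal intersection point of their graphs. Let $g_i$ be a monic multiple, of degree $l$, of $\prod(x-x_q)$, where $q$ runs through the multiple points of $L_i$. Then the tuple $(g_i,y-P_i)_i$ belongs to $\cH_{\cA(F)}$.
\end{lemma}

\begin{proof}
Under a small deformation of the $P_i$, the transversal intersection points follow. Add to $P_i$ a general multiple of $\prod(x-x_v)$, where $v$ runs through its vertices; this product has degree at most $n-1<l$. The graph keeps its vertices and moves off any other given point. So, for a general nearby choice, no graph contains a vertex which is not its own, nor the chosen intersection point of two other graphs. All multiple points are then distinct. If we also move the remaining roots of the $g_i$, we get an injective map $Q\to\PP^2$.
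\end{proof}

A matroid is itself a figure. We can now characterize the degenerations to $\mu$.

\begin{proposition}\label{prop:deg}
Let $M$ be a matroid with $n$ lines and let $\cA=\cA(M)$. Assume that each $L_i$ has at least three multiple points. Then $\nu(\cA)$ degenerates to $\mu$ if and only if $M$ is realizable over $k$.
\end{proposition}

\begin{proof}
After a general projectivity, a realization of $M$ is a drawing. By Lemma \ref{lem:bend} it gives a point of $\cH_\cA$ with linear $P_i$. Its limit under the homotheties contracting to the origin is a star in $\cH_\cA$. By Lemma \ref{lem:exist} and Proposition \ref{prop:chart}, $\Biro_{\nu(\cA)}$ contains a star map.

Conversely, let $\gamma\in\Biro_{\nu(\cA)}$ be any map of type $\mu$. Take a general arc of $\Biro_{\nu(\cA)}$ centered at $\gamma$, whose generic base points $q$ are rational over $k((\tau))$, and let $\cX$ be the family of Lemma \ref{lem:normal}. The map $\gamma$ has one base point $u_0$ with all digits equal to $1$. Every other base point has a single nonzero digit, whose index we call its \emph{colour}. Of colour $i$, there are one point with digit $l-1$ and $2l$ points with digit $1$.

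\smallskip\noindent\emph{Step 1: the digits lift.}
Since $\sum_u\delta_i(u)=3l<l^2$, multiplicities of distinct base points add without carries. So, if $u$ is tight,
\begin{equation}\label{eq:digits}
\delta_i(u)=\sum_{v\to u}\delta_i(v)\qquad\text{for all }i.
\end{equation}
Thus $h_i=\sum_u\delta_i(u)e_u$ is Cartier. Let $\sum_qn_{iq}e_q$ be its lift. From $h_i^2=-(l^2+2)$ we get $|n_{iq}|\leqslant l$, hence $|n_{iq}-\delta_i(q)|<l^2$. From $\sum w_ih_i=dH-H'$ we get $\sum_iw_i(n_{iq}-\delta_i(q))=0$. Therefore $n_{iq}=\delta_i(q)$.

\smallskip\noindent\emph{Step 2: chains issuing from $u_0$.}
By \eqref{eq:digits}, $u_0$ is proximate to no tight point. If $u_0$ were not tight, $e_{u_0}$ would be Cartier, and it would lift to the class of a base point of multiplicity $\sum w_i$. This is impossible, as $\cA$ is not the pencil. So $u_0$ is tight, and the points proximate to it are $v_{11},\ldots,v_{n1}$, where $v_{i1}$ has multiplicity $w_i$. If $v_{ij}$ is tight, there is a unique point $v_{i,j+1}$ proximate to it. It is an immediate successor of $v_{ij}$ and has multiplicity $w_i$. We stop at the first point which is not tight, and set $c_i=e_{u_0}+\sum_je_{v_{ij}}$.

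We claim that $c_i$ is Cartier. By construction it is orthogonal to $E_{u_0}$ and to $E_{v_{ij}}$ for $v_{ij}$ tight. Let $u$ be another tight point, and suppose $v_{ij}\to u$. By \eqref{eq:digits}, $u$ has colour $i$. The points between $u_0$ and $v_{i1}$ are proximate to $u_0$, so they have other colours. Hence $u$ precedes $u_0$. But then $u_0\to u$, which has been excluded. This proves the claim.

\smallskip\noindent\emph{Step 3: the lifts of the chains.}
By Remark \ref{rem:lift}, $c_i$ lifts to $\sum_{q\in S_i}e_q$ for a set $S_i$ of base points. Intersecting with the $h_j$ and using Step 1, we find
\[
\sum_{q\in S_i}\delta_j(q)=1\quad(j\neq i),\qquad\sum_{q\in S_i}(\delta_i(q)-1)=0.
\]
By the first equations, at most $n-1$ points of $S_i$ have $\delta_i=0$. As $l-2>n-1$, the last equation shows that no point of $S_i$ has $\delta_i=l-1$, and then that $\delta_i=1$ on all of $S_i$. By the first equations again, $S_i$ contains $L_i\cap L_j$ for every $j\neq i$.

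In particular $|S_i|\geqslant3$, so each $v_{i1}$ is tight, and no point of another colour is proximate to it. Hence all the $v_{i1}$ are immediate successors of $u_0$. Each further point of a chain is proximate to its immediate predecessor, and to no earlier point of the chain, nor to $u_0$. So, on the surface $S$ where $u_0$ is a proper point, the chains define curvilinear schemes $Z_i$ with distinct tangent directions.

\smallskip\noindent\emph{Step 4: the realization.}
The only other base point of multiplicity at least $m_{u_0}$ is the point $o$ of multiplicity $(l-1)w_n$. So either $S=\PP^2$, or $S={\rm Bl}_o\PP^2$ and $u_0\to o$. In the second case $o$ is not tight, so $Y\to S$ factors through $X$. In both cases $H^1(S,T_S)=0$, hence $X\to S$ extends to $\cX$. Its composite with $S\to\PP^2$ is defined by $H$, so it is $p$ up to a projectivity.

By Lemma \ref{lem:curv}, $Z_i$ has a flat deformation with generic fibre $S_i$. Choose affine coordinates on $S$, centered at $u_0$, in which the $Z_i$ have finite slopes $s_i$. The deformation of $Z_i$ lies on the graph of a polynomial in $k[[\tau]][x]$. So the elements of $M$ give distinct points $(x_q,y_q)$ over $k[[\tau]]$, and for $q,q'$ on the $i$-th line
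\[
y_q-y_{q'}=\sigma\,(x_q-x_{q'}),\qquad\sigma\equiv s_i\bmod\tau .
\]
Translate one of these points to the origin, divide by the highest possible power of $\tau$, and set $\tau=0$. We get a non-constant map $\phi\colon M\to\mathbb A^2(k)$ which sends the $i$-th line into a line of slope $s_i$.

Suppose $\phi(q)=\phi(q')$ with $q\neq q'$. If $q''$ is not on the line $qq'$, then the lines $qq''$ and $q'q''$ have different slopes, so $\phi(q'')=\phi(q)$. The same argument for the pair $q,q''$ deals with the points of the line $qq'$. So $\phi$ would be constant. Therefore $\phi$ is injective. Since the slopes are distinct, it is a realization of $M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmDeg}.}]
Take $M$ as in Theorem \ref{thmMnev} and the paragraph after it. Every line of $M$ misses at least two of the four elements which lie in no collinear triple, so it is disjoint from the line joining them. Hence it has at least three multiple points in $\cA(M)$. Now apply Proposition \ref{prop:deg}.
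\end{proof}

\begin{example}\label{ex:fano}
Proposition \ref{prop:deg} applies directly to the Fano plane, with $n=7$ and $l=9$. It gives two types of degree $1+9^2+\cdots+9^{14}$ such that the first degenerates to the second exactly in characteristic two.
\end{example}

\begin{remark}\label{rem:BC}
In characteristic zero, Blanc and Calabri, \cite[\S3.3]{BC}, give a necessary condition for a map to lie on a given component. Stated for the inverse map, it reads as follows. If $\gamma\in\Biro_{(d;m_1,\ldots,m_r)}$, then the Jacobian of $\gamma^{-1}$ is a product of forms of degrees $m_1,\ldots,m_r$, and the $j$-th form is contracted by $\gamma^{-1}$ to a base point of $\gamma$ of multiplicity at least $m_j$. They leave open whether this is sufficient for $\gamma\in\Biro_d$.

It is not. Let $\gamma$ be a star map, and let $f_i$, of degree $w_i$, define the image of the last exceptional curve of $Z_i$. Apart from the factors due to the auxiliary points, the Jacobian of $\gamma^{-1}$ is $\prod_if_i^{\,l}$. This equals $\prod_{q\in Q}\bigl(\prod_{i:\,q\in L_i}f_i\bigr)$ for every pattern $\cA$, so $\gamma$ satisfies the condition for all the types $\nu(\cA)$. By Example \ref{ex:fano}, however, it does not lie on the component given by the Fano plane.
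\end{remark}

For Theorem \ref{thmMurphy} we need equations for $\cH_\cA$.

\begin{definition}
A figure is \emph{elementary} if it has no empty line and satisfies the following conditions.
\begin{itemize}
\item It has a line with exactly two vertices $O,O'$, and every other vertex is joined by a line to $O$ and by a line to $O'$.
\item Its vertices and lines can be listed, starting with $O,O'$, in such a way that each is incident with at most two earlier ones.
\end{itemize}
A drawing is \emph{normalized} if $O$ is the origin and $O'$ has abscissa $1$. Normalized drawings form a scheme, defined by the incidence equations.
\end{definition}

Near a star with finite slopes, centered at the origin, the graphs of $P_i$ and $P_j$ meet at a unique point close to the origin. By Hensel's lemma its coordinates are regular functions on the germ of the chart. Let $\Sigma$ be the subgerm where all these points coincide. It is smooth. Coordinates on it are given by the common point $(x_0,y_0)$, the slopes and the higher Taylor coefficients of the $P_i$ at $x_0$, and the coefficients of the $g_i$.

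\begin{lemma}\label{lem:equations}
Let $F$ be a disjoint union of elementary figures and empty lines, and let $\cA=\cA(F)$. Let $s_1,\ldots,s_n$ be distinct slopes which, on each elementary piece, are those of a drawing. Let $Z$ be the star lying on the lines $y=s_ix$. Then $\cH_\cA$ contains $Z$ and is smooth at $Z$.

The germ of normalized drawings of each piece is embedded by its slopes. The subscheme $\cH_\cA\cap\Sigma$ of $\Sigma$ is defined by the following conditions: the slopes of each piece belong to this germ, and $(x-x_0)^{k_i}$ divides $g_i$, where $k_i$ is the number of multiple points of $L_i$.
\end{lemma}

\begin{proof}
Consider one piece. Place its vertices at $(x_0+t\xi_v,\,y_0+t\eta_v)$, with $\xi_O=\eta_O=0$ and $\xi_{O'}=1$. For its lines write
\[
P_i(x_0+x)=y_0+tr_i+\sum_{j=1}^{l-1}z_{ij}x^j,
\]
and for each vertex $v$ of the $i$-th line impose
\begin{equation}\label{eq:inc}
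\eta_v=r_i+\sum_{j=1}^{l-1}z_{ij}\,t^{j-1}\xi_v^{\,j}.
\end{equation}
For $t\neq0$ this says that the graph passes through $v$. For $t=0$ these are the equations of a normalized drawing with slopes $z_{i1}$. Take the germ at the given drawing, with $t=x_0=y_0=0$ and $z_{ij}=0$ for $j\geqslant2$.

Go through the list of vertices and lines. A new line brings at most two equations, which can be solved for $r_i,z_{i1}$ because the abscissas are distinct. A new vertex brings at most two equations, which can be solved for $\xi_v,\eta_v$ because the slopes are distinct. So the germ is smooth, and $t,x_0,y_0$ are part of a system of coordinates.

Let $G$ be the product of these germs over all pieces, together with a free polynomial $P_i$ near $s_ix$ for each empty line, and with monic polynomials $\bar g_i$ near $x^{l-k_i}$. Map $G$ to the chart by setting $g_i=\bar g_i\prod(x-x_q)$, the product being over the multiple points of $L_i$.

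This map is a closed immersion, because all the parameters are restrictions of regular functions on the germ of the chart. Indeed, the vertices are intersections of graphs, which gives $x_0,y_0$ and $t$. Let $\sigma_0,\sigma_1,\sigma_2$ be the difference quotients of the polynomials of the lines $OO'$, $Ov$, $O'v$ between the indicated vertices. They are regular functions, with distinct values at $Z$, and \eqref{eq:inc} gives
\begin{equation}\label{eq:retr}
\eta_{O'}=\sigma_0,\qquad\xi_v=\frac{\sigma_0-\sigma_2}{\sigma_1-\sigma_2},\qquad\eta_v=\sigma_1\xi_v .
\end{equation}
The $z_{ij}$ are Taylor coefficients, the $r_i$ are given by \eqref{eq:inc}, and the $\bar g_i$ are obtained by Euclidean division. For $t=0$, the same formulas show that drawings are embedded by their slopes.

At the generic point of $G$ each $t$ is nonzero and all vertices have distinct abscissas. So $G\subset\cH_\cA$ by Lemma \ref{lem:bend}. Conversely, take an arc of $\cH_\cA$ centered at $Z$ whose generic point comes from an injection $Q\to\PP^2$. Along it $t\neq0$ for each piece. By \eqref{eq:retr} the rescaled vertices are regular on the arc, and they specialize to the given drawing. So the arc lies in $G$. Hence $G$ is the germ of $\cH_\cA$.

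Finally, $G\cap\Sigma$ is defined by asking that all the $t$ vanish, that the pieces have the same $(x_0,y_0)$, and that the graphs of the empty lines pass through this point. This is the stated description.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmMurphy}.}]
Let $M$ be as in Theorem \ref{thmMnev} and the paragraph after it. We construct two figures $F,F'$ with the same set of lines. In $F$ the elements of $M$ move freely, while $F'$ imposes their collinearities by means of slopes.

To define $F$, start with vertices $O,O'$ and the elements of $M$. For each collinear triple $q_1,q_2,q_3$ of $M$ add, in this order:
\begin{itemize}
\item two new lines $\lambda_j,\lambda'_j$ through $q_j$, for $j=1,2,3$;
\item the vertices $v_j$ and $v'_j$ of the triangles $\lambda_1\lambda_2\lambda_3$ and $\lambda'_1\lambda'_2\lambda'_3$, with $v_j$ opposite to $\lambda_j$ and $v'_j$ opposite to $\lambda'_j$;
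\item the three lines $\lambda^*_j=v_jv'_j$.
\end{itemize}
Finally add the line $OO'$, and join every other vertex to $O$ and to $O'$ by new lines. The figure $F$ is elementary. Its drawings form an open subset of an affine space, whose coordinates are the positions of $O,O'$ and of the elements of $M$, and the slopes of the $\lambda_j,\lambda'_j$.

Let $T$ be the scheme of normalized drawings of $F$ in which the elements of $M$ form a realization of $M$. Its product with the group of translations and homotheties is open in the product of $R(M)_k$ with an affine space. Every realization occurs, up to a projectivity. Indeed, general choices make all vertices and all lines distinct, and a general projectivity then makes the abscissas and the slopes finite and distinct. So $T$ has the singularity types of $V_k$, and every component of $V_k$ is stably birational to a component of $T$.

For each collinear triple, the figure $F'$ has four vertices, which lie on the triples of lines
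\[
\lambda_1\lambda_2\lambda_3,\qquad\lambda_1\lambda^*_2\lambda^*_3,\qquad\lambda^*_1\lambda_2\lambda^*_3,\qquad\lambda^*_1\lambda^*_2\lambda_3 .
\]
All its other lines are empty. So $F'$ is a disjoint union of empty lines and of complete quadrangles, which are elementary. Let $n$ be the number of lines, take $l=n+2$, and set $\cA=\cA(F)$, $\cA'=\cA(F')$, $\nu=\nu(\cA)$, $\nu'=\nu(\cA')$.

For one triple, let $s_j,s_j^*$ be the slopes of $\lambda_j,\lambda^*_j$, and set
\[
\Delta=\det\bigl(1,\ s_j+s^*_j,\ s_js^*_j\bigr)_{j=1,2,3}.
\]
In a drawing of $F$, the lines $\lambda^*_j$ pass through the vertices of the triangle $\lambda_1\lambda_2\lambda_3$. By the two identities in the appendix, the equation $\Delta=0$, the concurrence of the $\lambda^*_j$, and the collinearity of $q_1,q_2,q_3$ define the same subscheme. In the quadrangle of $F'$ the roles are exchanged: the $\lambda_j$ pass through the vertices of the triangle $\lambda^*_1\lambda^*_2\lambda^*_3$ and are concurrent. As $\Delta$ is symmetric under this exchange, the slopes of the drawings of the quadrangle form exactly the hypersurface $\Delta=0$.

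Now take a point of $T$, and the star $Z$ of straight lines with its slopes. Lemma \ref{lem:equations} applies to both figures, so $\cH_\cA$ and $\cH_{\cA'}$ are smooth at $Z$. On $\cH_{\cA'}$ the graphs of $\lambda_1,\lambda_2,\lambda_3$ are concurrent. On $\cH_\cA$ this condition reads $t(\xi_{v_2}-\xi_{v_3})=0$, that is $t=0$. Hence the germ of $\cH_\cA\cap\cH_{\cA'}$ is a subscheme of $\Sigma$. By Lemma \ref{lem:equations} it is defined there by two conditions: the slopes come from $T$, and $(x-x_0)^{\kappa_i}$ divides $g_i$, where $\kappa_i$ is the larger of the two numbers $k_i$ for $\cA$ and $\cA'$. So it is the product of the germ of $T$ with a smooth germ. Choosing a star map with star $Z$, we get $(i)$ from Proposition \ref{prop:chart}.

For $(ii)$, take the above point to be general in a component $T_0$ of $T$. The tuples of concurrent graphs with slopes from $T_0$, and with $g_i$ divisible by $(x-x_0)^{\kappa_i}$, form an irreducible variety. By the local description, its closure is a component of $\cH_\cA\cap\cH_{\cA'}$. Through the map $\Phi$, which is \'etale at our point, it gives a component $I_0$ of $I$.

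The base points of a general element of $I_0$ are the points of $n$ concurrent curvilinear schemes, of lengths $\kappa_i\geqslant2$ and with slopes from $T_0$, together with general proper points. The multiplicities distinguish the $n$ schemes and the points $o_i$. The only information forgotten by $\Phi$ concerns the labelling of the proper points of multiplicity $w_i$. So $I_0$ is birational to the product of $T_0$, an affine space, $\PGL(3)$ and some symmetric products of $\PP^2$. The latter are rational, \cite{Ma}, hence $I_0$ is stably birational to $T_0$.
\end{proof}

\appendix
\section{Two classical identities}

The proof of Theorem \ref{thmMurphy} uses the theorems of Ceva and Desargues as equalities of subschemes. We record the identities, which hold over $\Z$.

Let $s_j,s^*_j$ be slopes with invertible differences. Up to a translation and a homothety, a triangle with slopes $s_1,s_2,s_3$ has sides $y=s_1x+1$, $y=s_2x$, $y=s_3x$. The lines of slopes $s^*_j$ through the opposite vertices are
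\[
y=s_1^*x,\qquad y=s_2^*x+\frac{s_3-s_2^*}{s_3-s_1},\qquad y=s_3^*x+\frac{s_2-s_3^*}{s_2-s_1}.
\]
Up to a unit, their determinant is
\[
(s_3-s_2^*)(s_2-s_1)(s_1^*-s_3^*)-(s_2-s_3^*)(s_3-s_1)(s_1^*-s_2^*)=\pm\Delta .
\]

Next, represent lines and points by vectors. With indices modulo three, set
\[
v_j=\lambda_{j+1}\times\lambda_{j+2},\quad v'_j=\lambda'_{j+1}\times\lambda'_{j+2},\quad\lambda^*_j=v_j\times v'_j,\quad q_j=\lambda_j\times\lambda'_j .
\]
Then
\[
\det(\lambda^*_1,\lambda^*_2,\lambda^*_3)=\det(\lambda_1,\lambda_2,\lambda_3)\,\det(\lambda'_1,\lambda'_2,\lambda'_3)\,\det(q_1,q_2,q_3).
\]
To check this, we may take for the $\lambda_j$ the standard basis. If $m$ is the matrix with rows $\lambda'_j$ and $C$ is its matrix of cofactors, the identity becomes
\[
C_{12}C_{23}C_{31}-C_{13}C_{21}C_{32}=\det(m)\,(m_{12}m_{23}m_{31}-m_{13}m_{21}m_{32}),
\]
which follows by expansion.

\end{document}
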